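\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{On the coupling of stochastic matching without sub-additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the general stochastic matching model on a connected non-bipartite graph. Moyal, Bu\v{s}i\'c and Mairesse proved that a stable model with iid arrivals couples from the past to a unique steady state, provided that the policy is sub-additive. We remove this assumption: for every greedy policy, strong backwards coupling is equivalent to stability. The proof rests on a single arrival word, of length linear in the number of classes, that shrinks the buffer whatever the matching decisions. We also treat stationary ergodic inputs, under a non-degeneracy condition that cannot be replaced by full support. For sub-additive policies we determine exactly the initial conditions from which coupling occurs, and show that for iid arrivals it is always exponentially fast. As applications, we construct bi-infinite matchings and perfect simulation algorithms.
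\end{abstract}

\section{Introduction}

In the general stochastic matching model (GM) of Mairesse and Moyal \cite{MaiMoy16}, the classes of items are the nodes of a graph $G$. Items arrive one at a time. An item that finds in the buffer an item of a neighboring class leaves with it, and otherwise it waits. A matching policy selects the partner when there are several candidates. This is the non-bipartite counterpart of the model of \cite{CKW09}. With iid arrivals, stability requires that $G$ be non-bipartite and that the class distribution satisfy a Hall-type condition \cite{MaiMoy16}. That condition is sufficient for `Match the Longest' ({\sc ml}) \cite{MaiMoy16} and for `First Come, First Matched' ({\sc fcfm}) \cite{MBM21}, but not for every policy \cite{MaiMoy16,MoyPer17}.

Stability provides a stationary distribution. A finer question, which goes back to Loynes \cite{Loynes62} and to Borovkov and Foss \cite{BF92}, is whether the steady state is a function of the past arrivals that is reached exactly by a system started early enough. This property, strong backwards coupling, underlies perfect simulation \cite{PW96} and the construction of matchings of a bi-infinite input. For the bipartite {\sc fcfm} model, coupling from the past was derived in \cite{ABMW18} from a sub-additivity property. The closest work to ours is that of Moyal, Bu\v{s}i\'c and Mairesse \cite{MBM23}. Their Theorem 1 gives strong backwards coupling for a stable GM model with iid arrivals, a sub-additive policy and initial conditions of bounded size. Sub-additive policies include {\sc fcfm}, `Last Come, First Matched' ({\sc lcfm}), {\sc ml}, priorities and random policies, but not `Match the Shortest' ({\sc ms}). Stationary ergodic inputs are considered in \cite{MBM18} for the extended bipartite model, again under sub-additivity.

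The general theory of recursions on a countable space is developed in \cite{BHM19,CEO24}. In particular, an irreducible positive recurrent chain driven by iid random maps has a finite pullback attractor \cite[Theorem 3.1]{CEO24}. This reduces the iid problem to deciding whether any two states can be merged by a common input, which depends on the model. In \cite{MBM23} this is done with erasing words, whose construction uses sub-additivity. Strong erasing words, which empty all small buffers at once, are obtained there in four families of cases, and the general case is left open.

In this work we show that no assumption on the policy is needed. We construct a word of length at most $20$ times the number of classes that removes at least two items from any buffer holding two or more, whichever compatible partners are chosen (Theorem \ref{thm:word}). Its powers are strong erasing words for all greedy policies simultaneously. For iid arrivals, we deduce that stability, the existence of a stationary state and strong backwards coupling are equivalent (Theorem \ref{thm:iid}). For stationary ergodic inputs satisfying a non-degeneracy condition, we prove uniqueness, an exact existence criterion, and a dichotomy as in Loynes' theorem: the backwards scheme either is unbounded or couples (Theorem \ref{thm:erg}). When the policy is sub-additive, the conclusion of \cite{MBM23} can itself be strengthened (Theorem \ref{thm:sub}). Coupling then holds exactly for the initial conditions of sublinear growth, and for iid arrivals the coupling time always has an exponential tail. Exponential convergence in distribution was known for max-weight policies \cite{JMRS23}. Two counter-examples show that, for dependent inputs, the hypotheses of the last two theorems cannot simply be dropped.

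Section \ref{sec:model} defines the model, and Section \ref{sec:words} introduces reducing words. The coupling results are stated and proved in Section \ref{sec:coupling}. They are applied to bi-infinite matchings in Section \ref{sec:match} and to perfect simulation in Section \ref{sec:PW}. The combinatorial proof of Theorem \ref{thm:word} is given in Appendix \ref{app}.

\section{The model}\label{sec:model}

\subsection{General notation}

Throughout, $G=(\V,\mathcal E)$ is a finite, simple, connected and non-bipartite graph, and $i\sim j$ means that $i$ and $j$ are adjacent. We denote by $\V^*$ the set of finite words over $\V$ and by $\emptyset$ the empty word. For a word $w$, we write $|w|$ for its length, $|w|_i$ for the number of occurrences of the letter $i$, and $w^k$ for the concatenation of $k$ copies of $w$. The buffer is described by the word of the classes of the waiting items, in order of arrival. It belongs to
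\[
\W=\{w\in\V^*:\ |w|_i\,|w|_j=0\text{ whenever }i\sim j\}.
\]
We let $\W_2$ be the set of words of even length in $\W$, and $\W_2(C)=\{w\in\W_2:|w|\le 2C\}$.

\subsection{Matching policies}

The item arriving at $t\in\Z$ has a class $V_t\in\V$ and a mark $\Sigma_t$, which takes values in a measurable space $\mathcal S$. In \cite{MBM23} the mark is a list of preferences, so that $\mathcal S$ is finite.

\begin{definition}
An \emph{admissible policy} $\phi$ is a measurable map $(w,v,\sigma)\mapsto w\odot(v,\sigma)$ from $\W\times\V\times\mathcal S$ to $\W$ with the following property. If no letter of $w$ is adjacent to $v$, then $w\odot(v,\sigma)=wv$, and we say that the incoming item is \emph{stored}. Otherwise, $w\odot(v,\sigma)$ is obtained from $w$ by deleting one letter adjacent to $v$.
\end{definition}

Thus an admissible policy is greedy, and its choice of partner is arbitrary. We extend $\odot$ to finite inputs $u\in(\V\times\mathcal S)^*$ by iteration.

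\begin{definition}[\cite{MBM23}]
The policy $\phi$ is \emph{sub-additive} if
\begin{equation}\label{eq:sub}
|w\odot u|\le |w|+|\emptyset\odot u|\qquad\text{for all }w\in\W\text{ and }u\in(\V\times\mathcal S)^*.
\end{equation}
\end{definition}

We say that \emph{the input is iid} if the couples $(V_t,\Sigma_t)$ are iid with law $\mu\otimes\nu$, where $\mu$ has full support $\V$.

\begin{ex}\label{ex:MS}
Stable models need not be sub-additive. The `paw' graph has nodes $1,2,3,4$ and edges $12,23,24,34$. Add three nodes, each adjacent to all other nodes, and let $\mu$ be uniform on the seven classes. Every degree is at least $4$, so an item that finds a non-empty buffer is matched with probability at least $4/7$. Hence every admissible policy is stable. However, under {\sc ms} the input $133224$ leads from $\emptyset$ to $\emptyset$, and from $11$ to $1114$ (see \cite[Example 3]{MBM23}). This violates \eqref{eq:sub}.
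\end{ex}

\section{Reducing words}\label{sec:words}

To \emph{read} a word $z\in\V^*$ from $w\in\W$ is to let items whose classes spell $z$ enter a buffer containing $w$. Each incoming item is matched whenever possible, with an arbitrary compatible item.

Call a word $j_1k_1\cdots j_\lambda k_\lambda$ \emph{paired} if $j_i\sim k_i$ for all $i$. If $j_i$ is stored, then $k_i$ finds a partner. So each pair $j_ik_i$ changes the size of the buffer by $0$ or $-2$. In particular, reading a paired word from $\emptyset$ leaves the buffer empty.

\begin{definition}
A paired word $z$ is \emph{reducing} if, for every $w\in\W$ with $|w|\ge2$ and every choice of partners, reading $z$ from $w$ leaves at most $|w|-2$ items.
\end{definition}

\begin{theorem}\label{thm:word}
Every connected non-bipartite graph has a reducing word of length at most $20|\V|$.
\end{theorem}

The proof is in Appendix \ref{app}. Following \cite[Definition 6]{MBM23}, a word of even length is a \emph{$2C$-strong erasing word} for $(G,\phi)$ if, whatever the marks and from every $w\in\W_2(C)$, it empties the buffer and none of its even prefixes leaves more than $|w|$ items. The next statement is immediate from the definitions.

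\begin{corollary}\label{cor:erase}
If $z$ is reducing, then $z^C$ is a $2C$-strong erasing word for every admissible policy. In particular there is always such a word of length at most $20C|\V|$.
\end{corollary}

Proposition 7 of \cite{MBM23} gives strong erasing words for {\sc lcfm}, for {\sc fcfm} on odd cycles, and for sub-additive policies on the paw and on complete multipartite graphs.

\begin{remark}
The order $C|\V|$ cannot be improved in general, for any policy. Take a clique on $q\ge3$ nodes and attach a leaf to each of them. A word that erases $v^{2C}$ for every leaf $v$ must contain each node of the clique at least $2C$ times. Its length is therefore at least $2Cq=C|\V|$.
\end{remark}

\section{Coupling from the past}\label{sec:coupling}

\subsection{Framework}

Each arrival changes the parity of the buffer size. As in \cite{MBM23}, we therefore group the arrivals by two and count time in pairs. Set $\xi_n=(V_{2n},\Sigma_{2n},V_{2n+1},\Sigma_{2n+1})$. We work on a probability space $(\Omega,\F,\Pb)$ with an invertible, measure-preserving and ergodic shift $\theta$ such that $\xi_n=\xi_0\circ\theta^n$ for all $n\in\Z$. We let $\F_n=\sigma(\xi_k,\ k<n)$.

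For $m\le n$ and $w\in\W_2$, let $\Phi_{m,n}(w)\in\W_2$ be the buffer obtained from $w$ after the input $\xi_m,\dots,\xi_{n-1}$. One time step changes the size by at most $2$. A stationary state is a $\W_2$-valued random variable (r.v.) $U$ that solves
\begin{equation}\label{eq:stat}
U\circ\theta=\Phi_{0,1}(U)\quad\text{a.s.}
\end{equation}
An \emph{initial condition} is any $\W_2$-valued r.v.\ $Y$. It may depend on the whole input, and we call it bounded if $|Y|\le 2C$ for some constant $C$. Its \emph{backwards scheme} is the sequence $\big(\Phi_{-n,0}(Y\circ\theta^{-n})\big)_{n\ge0}$. Given a solution $U$ of \eqref{eq:stat}, set
\[
N(Y)=\inf\big\{n\ge0:\ \Phi_{-k,0}(Y\circ\theta^{-k})=U\text{ for all }k\ge n\big\}.
\]
There is \emph{strong backwards coupling} from $Y$ if $N(Y)<\infty$ a.s. Finally, let
\[
\tau(Y)=\inf\{n\ge1:\Phi_{0,n}(Y)=\emptyset\},\qquad \tau=\tau(\emptyset).
\]
The stability condition is the following. For iid inputs it amounts to positive recurrence.
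\begin{itemize}
\item[\textbf{(H1)}] The return time $\tau$ is integrable.
\end{itemize}

For dependent inputs we use a non-degeneracy condition. Given a reducing word $z$, write $|z|=2\lambda$, and let $A_C$ be the event that the sequence $V_0V_1V_2\cdots$ begins with $z^C$.
\begin{itemize}
\item[\textbf{(H2)}] For some reducing word $z$, the event $D=\big\{\Pb(A_C\mid\F_0)>0\text{ for all }C\ge1\big\}$ has positive probability.
\end{itemize}
Whenever (H2) is assumed, $z$ denotes such a word.

\begin{remark}
By Theorem \ref{thm:word}, (H2) holds for iid inputs. More generally, it holds if every word has a.s.\ positive conditional probability given the past. It also holds for every Markov-modulated input, with a finite environment, under which every word has positive probability. Indeed, let $J$ be the state of the environment at time $0$, so that past and future are independent given $J$. The events $A_C$ decrease and $J$ takes finitely many values, so there is a state $j$ such that $\Pb(A_C,J=j)>0$ for all $C$. Then $D$ contains $\{\Pb(J=j\mid\F_0)>0\}$, up to a null set.
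\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm:iid}
Suppose that the input is iid, and let $\phi$ be any admissible policy. The following assertions are equivalent.
\begin{itemize}
\item[(a)] Condition (H1) holds.
\item[(b)] Equation \eqref{eq:stat} has a solution.
\item[(c)] Equation \eqref{eq:stat} has a unique solution, and there is strong backwards coupling from every bounded $Y$, and from every $Y$ such that $\tau(Y)$ is integrable.
\end{itemize}
If they fail, the backwards scheme of every initial condition is a.s.\ unbounded.
\end{theorem}

Theorem 1 of \cite{MBM23} corresponds to the implication from (a) to (c), for sub-additive $\phi$ and bounded $Y$. We derive Theorem \ref{thm:iid} from the following result.

\begin{theorem}\label{thm:erg}
Assume (H2), and let $\phi$ be any admissible policy.
\begin{itemize}
\item[(i)] Equation \eqref{eq:stat} has at most one solution. It has one if and only if
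\begin{equation}\label{eq:ces}
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\Pb\big(\Phi_{0,k}(\emptyset)=\emptyset\big)>0.
\end{equation}
The solution $U$ is then $\F_0$-measurable, and $\Pb(U=\emptyset)>0$.
\item[(ii)] For every initial condition $Y$, either the backwards scheme is a.s.\ unbounded, or \eqref{eq:stat} has a solution and there is strong backwards coupling from $Y$.
\item[(iii)] The second alternative holds whenever $\tau$ and $\tau(Y)$ are integrable.
\end{itemize}
\end{theorem}

For sub-additive policies, no integrability assumption on return times is needed, and coupling comes with a rate.

\begin{theorem}\label{thm:sub}
Assume (H2). Suppose that $\phi$ is sub-additive and that \eqref{eq:stat} has a solution.
\begin{itemize}
\item[(i)] There is strong backwards coupling from $Y$ if and only if $|Y\circ\theta^{-n}|/n\to0$ a.s. In particular, this is the case if $\E|Y|<\infty$.
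\item[(ii)] If the input is iid, there are constants $a,b,K>0$ such that, for all $C,n\ge0$ and all $Y$ with $|Y|\le2C$,
\[
\Pb\big(N(Y)>n\big)\le K e^{aC-bn}.
\]
\end{itemize}
\end{theorem}

By (ii), every stable iid model with a sub-additive policy is geometrically ergodic at even times.

\subsection{Proofs of Theorems \ref{thm:iid} and \ref{thm:erg}}

We use L\'evy's extension of the Borel--Cantelli lemma \cite[Theorem 12.15]{Wil91}: if $(\mathscr G_k)$ is a filtration and $E_k\in\mathscr G_{k+1}$ for all $k$, then infinitely many $E_k$ occur, a.s.\ on the event $\{\sum_k\Pb(E_k\mid\mathscr G_k)=\infty\}$. For a non-empty finite set $F\subset\W_2$, write $\|F\|=\max_{w\in F}|w|$. The random set in the next lemma is allowed to depend on the future.

\begin{lemma}\label{lem:collapse}
Assume (H2). Let $B$ be a random non-empty finite subset of $\W_2$ such that $\Phi_{0,1}(B)\subset B\circ\theta$ a.s., and set $B_n=\Phi_{-n,0}(B\circ\theta^{-n})$. Then there is a solution $U$ of \eqref{eq:stat} such that, almost surely, $B_n=\{U\}$ for all large $n$. Moreover $\Pb(U=\emptyset)>0$.
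\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:fw}
\text{a.s., }\ \Phi_{0,n}(B)=\{\emptyset\}\ \text{ for some }n\ge0.
\end{equation}
Choose $C\ge1$ such that $\Pb(D\cap\{\|B\|\le2C\})>0$. Then choose $\delta>0$ such that the event
\[
E=\{\|B\|\le2C\}\cap\{\Pb(A_C\mid\F_0)>\delta\}
\]
has positive probability. By ergodicity, a.s.\ $\theta^n\omega\in E$ for infinitely many $n\ge0$.

Fix a deterministic non-empty finite set $F\subset\W_2$, and let
\[
E_n=\{\|\Phi_{0,n}(F)\|\le2C\}\cap\theta^{-n}A_C\ \in\ \F_{n+C\lambda}.
\]
On $E_n$ we have $\Phi_{0,n+C\lambda}(F)=\{\emptyset\}$, by Corollary \ref{cor:erase}. Furthermore,
\[
\Pb(E_n\mid\F_n)=\ind\{\|\Phi_{0,n}(F)\|\le2C\}\ \Pb(A_C\mid\F_0)\circ\theta^n.
\]
On $\{B=F\}$ we have $\Phi_{0,n}(F)\subset B\circ\theta^n$, so this conditional probability exceeds $\delta$ whenever $\theta^n\omega\in E$. Hence, a.s.\ on $\{B=F\}$, the series $\sum_n\Pb(E_n\mid\F_n)$ diverges along at least one residue class modulo $C\lambda$. Applying L\'evy's lemma to each class, we see that some $E_n$ occurs, a.s.\ on $\{B=F\}$. There are countably many sets $F$, so \eqref{eq:fw} follows.

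The sets $B_n$ are non-empty and decrease with $n$. Also, $B_n$ has the law of $\Phi_{0,n}(B)$, which by \eqref{eq:fw} is a singleton with probability tending to $1$. So a.s.\ $B_n$ is eventually equal to a singleton $\{U\}$. The identity $B_{n+1}\circ\theta=\Phi_{0,1}(B_n)$ shows that $U$ solves \eqref{eq:stat}. Finally $U\in B_n$ for all $n$, and by \eqref{eq:fw} we have $\Pb(B_n=\{\emptyset\})>0$ for some $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
(i) Let $U$ and $U'$ be solutions, and apply Lemma \ref{lem:collapse} to $B=\{U,U'\}$. Here $B_n=B$ for all $n$, so $U=U'$ a.s.\ and $\Pb(U=\emptyset)>0$. On $\{U=\emptyset\}$ we have $\Phi_{0,k}(\emptyset)=U\circ\theta^k$ for all $k\ge0$. By the ergodic theorem, the left-hand side of \eqref{eq:ces} is thus at least $\Pb(U=\emptyset)^2>0$.

Conversely, assume \eqref{eq:ces}. We combine the classical averaging construction of an invariant random measure (see \cite{AK97}) with the selection of its largest atoms, as in \cite{LeJan87}. For $w\in\W_2$, set
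\[
m_n(w)=\frac1n\sum_{k=0}^{n-1}\ind\{\Phi_{-k,0}(\emptyset)=w\}.
\]
By weak compactness and a diagonal argument, there is a subsequence achieving the upper limit in \eqref{eq:ces} along which each $m_n(w)$ converges weakly in $L^2(\F_0)$ to some $m(w)\ge0$. Then $\sum_wm(w)\le1$ a.s., and $\E[m(\emptyset)]>0$. Consider the identity
\begin{equation}\label{eq:inv}
m(w)\circ\theta=\sum_{w'\in\W_2:\ |w'|\le|w|+2}\ind\{\Phi_{0,1}(w')=w\}\,m(w').
\end{equation}
With $m_n$ in place of $m$, its two sides differ by at most $1/n$. The sum is finite, so we may pass to the weak limit, and \eqref{eq:inv} holds a.s.

It follows that $m^*=\max_wm(w)$ satisfies $m^*\circ\theta\ge m^*$. By ergodicity $m^*$ is a.s.\ constant, and this constant is positive. The set $B=\{w:m(w)=m^*\}$ is therefore non-empty and finite, and \eqref{eq:inv} gives $\Phi_{0,1}(B)\subset B\circ\theta$. Lemma \ref{lem:collapse} provides a solution. It is $\F_0$-measurable, because each $B_n$ is.

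(ii) Let $B=\{\Phi_{-k,0}(Y\circ\theta^{-k}):k\ge0\}$. Then $B\circ\theta=\{Y\circ\theta\}\cup\Phi_{0,1}(B)$. Since one step changes sizes by at most $2$, the event that $B$ is finite is $\theta$-invariant. If it has probability $0$, the backwards scheme is a.s.\ unbounded. Otherwise it has probability $1$, and Lemma \ref{lem:collapse} applies with $B_n=\{\Phi_{-k,0}(Y\circ\theta^{-k}):k\ge n\}$. Its conclusion is exactly that $N(Y)<\infty$ a.s.

(iii) We use the argument that bounds the slices of the bridge graph in \cite{BHM19}. We have $\sum_{k\ge0}\Pb(\tau\circ\theta^{-k}>k)=\E[\tau]<\infty$, and likewise for $\tau(Y)$. So a.s.\ there is an integer $\kappa$ such that $\tau\circ\theta^{-k}\le k$ and $\tau(Y)\circ\theta^{-k}\le k$ for all $k>\kappa$. For $k>\kappa$, the trajectory started from $Y\circ\theta^{-k}$ at time $-k$ is empty at some time in $(-k,0]$. If $-j$ is the last such time, then $\tau\circ\theta^{-j}>j$, and so $j\le\kappa$. The size of this trajectory at time $0$ is thus at most $2\kappa$. Hence the backwards scheme is bounded.
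\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Condition (H2) holds. The Markov chain $(\Phi_{0,n}(\emptyset))_{n\ge0}$ is irreducible on $\W_2$: the input $w$ leads from $\emptyset$ to $w$, and a power of $z$ leads back. The left-hand side of \eqref{eq:ces} is therefore $1/\E[\tau]$, and (a) is equivalent to (b) by Theorem \ref{thm:erg}(i).

Under (a) the chain is positive recurrent, so $\tau(w)$ is integrable for every $w\in\W_2$. If $|Y|\le2C$, then $\tau(Y)\le\sum_{w\in\W_2(C)}\tau(w)$ is integrable too. Thus (c) follows from Theorem \ref{thm:erg}(i) and (iii). Clearly (c) implies (b). The last assertion follows from Theorem \ref{thm:erg}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:sub}}\label{subsec:sub}

We say that \emph{$z$ enters at $s$} if the classes in $\xi_s,\dots,\xi_{s+\lambda-1}$ spell $z$.

\begin{lemma}\label{lem:sub}
Let $\phi$ be sub-additive and $m\le n$. Suppose that $[m,n)$ contains $R$ disjoint intervals $[s,s+\lambda)$ such that $\Phi_{m,s}(\emptyset)=\emptyset$ and $z$ enters at $s$. Then, for all $w\in\W_2$,
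\[
|\Phi_{m,n}(w)|\le(|w|-2R)^++|\Phi_{m,n}(\emptyset)|.
\]
If $|w|\le2R$, then $\Phi_{m,n}(w)=\Phi_{m,n}(\emptyset)$.
\end{lemma}

\begin{proof}
Let $I$ be the set of times $s\in[m,n]$ such that $\Phi_{m,s}(\emptyset)=\emptyset$. If $s<s'$ are in $I$, then $\Phi_{s,s'}(\emptyset)=\emptyset$. By \eqref{eq:sub}, the size $|\Phi_{m,s}(w)|$ is thus non-increasing in $s\in I$. Both endpoints of each of the $R$ intervals lie in $I$, since $z$ is paired. Across each of them the size drops by at least $2$, unless it is already $0$. Hence $|\Phi_{m,s}(w)|\le(|w|-2R)^+$ for $s=\max I$. Applying \eqref{eq:sub} between $s$ and $n$ gives the first claim. If $|w|\le2R$, both trajectories are empty at time $s$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}(i)]
We use twice the following consequence of the ergodic theorem. If $\Pb(E)>0$ and $s_n$ is the first time $s\ge-n$ such that $\theta^s\omega\in E$, then $s_n+n=o(n)$ a.s.

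Suppose that $|Y\circ\theta^{-n}|=o(n)$ a.s. Call a time $s$ \emph{good} if $U\circ\theta^s=\emptyset$ and $z$ enters at $s$. Choose $C\ge1$ with $\Pb(D\cap\{|U|\le2C\})>0$. As $U$ is $\F_0$-measurable, the event $\{|U|\le2C\}\cap A_{C+1}$ has positive probability, and on this event the time $C\lambda$ is good. So good times have a density $\beta>0$.

Take $E=\{U=\emptyset\}$. The trajectory started from $Y\circ\theta^{-n}$ at time $-n$ has, at time $s_n$, a size at most
\[
|Y\circ\theta^{-n}|+2(s_n+n)=o(n).
\]
On the other hand, $[s_n,-\lambda]$ contains $\beta n+o(n)$ good times. Keeping one out of every $\lambda$ of them, we get $\beta n/\lambda+o(n)$ disjoint intervals as in Lemma \ref{lem:sub}, with $m=s_n$ and final time $0$. For large $n$, that lemma yields $\Phi_{-n,0}(Y\circ\theta^{-n})=\Phi_{s_n,0}(\emptyset)=U$.

Conversely, suppose that $N(Y)<\infty$ a.s. For some constant $c$, the event
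\[
E=\Big\{\sup_{k\ge0}|\Phi_{-k,0}(Y\circ\theta^{-k})|\le c\Big\}
\]
has positive probability. The trajectory started from $Y\circ\theta^{-n}$ at time $-n$ has size at most $c$ at the corresponding time $s_n$. Hence $|Y\circ\theta^{-n}|\le c+2(s_n+n)=o(n)$.

Finally, if $\E|Y|<\infty$, then $|Y\circ\theta^{-n}|=o(n)$ a.s.\ by the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}(ii)]
We bound the system by a single queue observed on long blocks, in the spirit of \cite{BF95}. Let $\ell\ge1$ and $T=\ell\lambda$, and call $[kT,(k+1)T)$ block $k$. Set
\begin{align*}
H_k&=|\Phi_{kT,(k+1)T}(\emptyset)|,\\
R_k&=\#\big\{0\le i<\ell:\ \Phi_{kT,kT+i\lambda}(\emptyset)=\emptyset\text{ and $z$ enters at }kT+i\lambda\big\},
\end{align*}
and $\Delta_k=H_k-2R_k$. The couples $(H_k,R_k)$ are iid, with $H_k\le2T$ and $R_k\le\ell$. By (i), $\Phi_{0,n}(\emptyset)$ converges in law to $U$. So, as $\ell\to\infty$,
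\[
\E[H_0]/\ell\to0\qquad\text{and}\qquad\E[R_0]/\ell\to\Pb(U=\emptyset)\Pb(A_1)>0.
\]
From now on we fix $\ell$ such that $\E[\Delta_0]<0$. Define the non-decreasing maps
\[
g_k(x)=(x-2R_k)^++H_k=\max(x+\Delta_k,H_k).
\]
By Lemma \ref{lem:sub}, a trajectory of size at most $x$ at the start of block $k$ has size at most $g_k(x)$ at its end. Moreover, all trajectories of size at most $2R_k$ at the start of block $k$ coincide at its end.

Let $S_j=\Delta_{-1}+\dots+\Delta_{-j}$ and $c=2C+2T$. Fix $k\ge1$, and suppose that $S_j\le-c$ for all $j\ge k$. We claim that all trajectories started in $\W_2(C)$ at times not later than $-kT$ coincide at time $0$.

Each of them has size at most $c$ at the first block boundary $-jT$ that it meets, where $j\ge k$. Since all the $H_i$ are at most $c$, its size at time $-kT$ is at most
\[
g_{-k-1}\circ\dots\circ g_{-j}(c)\le c+\max_{k\le i\le j}(S_i-S_k)\le-S_k.
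\]
Set $M_{-k}=-S_k$ and $M_{i+1}=g_i(M_i)$, so that $M_i$ bounds all these sizes at time $iT$. Suppose that $M_i>2R_i$ for all $-k\le i\le-1$. Then $M_0=M_{-k}+S_k=0$, and also $M_0\ge M_{-1}-2R_{-1}>0$, which is absurd. So $M_i\le2R_i$ for one such $i$, and all the trajectories merge during block $i$. This proves the claim.

By (i), the common value at time $0$ is $U$. Choose $\alpha>0$ such that $\rho=\E[e^{\alpha\Delta_0}]<1$. If $|Y|\le2C$, we obtain
\[
\Pb\big(N(Y)>kT\big)\le\sum_{j\ge k}\Pb(S_j>-c)\le\frac{e^{\alpha(2C+2T)}\rho^k}{1-\rho},
\]
and the result follows.
\end{proof}

\subsection{Two counter-examples}

We do not claim that (H2) is necessary. However, the first example shows that in Theorems \ref{thm:erg} and \ref{thm:sub} it cannot be replaced by the assumption that every word has positive probability. This is so even for {\sc fcfm}, and even if $\tau(Y)$ is integrable for all bounded $Y$.

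\begin{ex}
Let $G$ be the triangle on $\{1,2,3\}$. The buffer holds a single class, so every admissible policy acts as {\sc fcfm}, which is sub-additive \cite[Proposition 4]{MBM23}. Consider the words
\[
y=13\,22\,23\,11\qquad\text{and}\qquad y_u=1^{|u|}\,u\,2^{2|u|_1},
\]
where $u$ ranges over the non-empty words of even length. Each of them leads from $\emptyset$ to $\emptyset$, and from $11$ to $11$. For $y_u$, this is because every letter of $u$ finds class $1$ in the buffer. By \eqref{eq:sub}, none of these words increases the size of the buffer.

For even $j\ge4$, the word $y$ maps $1^j$, $2^j$ and $3^j$ to $1^{j-2}$, $2^{j-2}$ and $3^{j-4}$ respectively. Its prefix $13$ leads from $\emptyset$ and $22$ to $\emptyset$, and its prefix $1322$ leads from $11$ and $33$ to $\emptyset$.

Concatenate iid segments, equal to $y$ with probability $1/2$, and to $y_u$ with probability $2^{-m-1}9^{-m}$ for each $u$ of length $2m$. Let the input be the stationary version of this concatenation, on the time scale of pairs. It is a function of an irreducible positive recurrent Markov chain (the current segment and the position in it), and so it is ergodic. Every finite word has positive probability.

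Let $r$ be the remaining duration of the segment in progress at time $0$. It is integrable, and independent of the later segments. If $|Y|\le2C$, the size at the end of that segment is at most $2(C+r)$. The buffer is then emptied at the latest during the $(C+r+1)$-th subsequent segment equal to $y$. By Wald's identity, $\tau(Y)$ is integrable.

Nevertheless, \eqref{eq:stat} has two solutions $U$ and $U'$, equal respectively to $\emptyset$ and $11$ at the boundaries of the segments. They never meet. The first one is empty at each boundary, and the second one in the middle of each segment $y$. So the backwards scheme of $\emptyset$ takes both values $U$ and $U'$ infinitely often, and does not converge.
\end{ex}

The second example shows that sub-additivity cannot be removed from Theorem \ref{thm:sub}(i). For dependent inputs, the first alternative of Theorem \ref{thm:erg}(ii) can occur for a constant $Y$ although a stationary state exists.

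\begin{ex}
In this example $t$ counts single arrivals. Let $G$ be the paw of Example \ref{ex:MS}, and let the classes be iid with law $\mu=(1/5,3/10,1/4,1/4)$. For every non-empty independent set, the set of its neighbors has a strictly larger $\mu$-measure. Hence {\sc fcfm} is stable \cite[Theorem 1]{MBM21}. Let $(W^*_t)$ be the stationary {\sc fcfm} buffer given by Theorem \ref{thm:iid}, of even size at even $t$, where $W^*_t$ is the buffer found by item $t$. Define the marks by $\Sigma_t=|W^*_t|$. They are functions of the past classes, so (H2) holds.

Let $\phi$ apply {\sc fcfm} when the buffer size equals the mark. Otherwise, let it apply a priority rule in which class $2$ prefers classes $3$ and $4$ to class $1$. Then $W^*_0$ solves \eqref{eq:stat} for $\phi$.

Consider the priority rule, started from $1^k$. As long as class $1$ is present, the number of items of class $3$ or $4$ is a birth-and-death chain. It goes up with probability $1/2$ from $0$. Elsewhere it goes up with probability $1/4$ and down with probability $11/20$. Its stationary probability of $0$ is thus $3/8$. Define this chain for all $t\ge0$, and let $X_t$ be the number of arrivals of class $1$ before $t$, minus the number of arrivals of class $2$ before $t$ that find the chain at $0$. Then a.s.
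\[
\frac{X_t}t\to\frac15-\frac3{10}\cdot\frac38=\frac7{80}>\frac1{20}.
\]
Also $|W^*_t|=o(t)$ a.s., since $W^*$ is empty with positive frequency. So, for a large even $k$, the event
\[
E=\{k+X_t>|W^*_t|+t/20\ \text{ for all }t\ge0\}
\]
has positive probability. On $E$, the trajectory of $\phi$ started from $1^k$ always follows the priority rule, and it holds $k+X_t>t/20$ items of class $1$ at $t$. Almost surely $\theta^{-n}\omega\in E$ for infinitely many $n$, so the backwards scheme of $1^k$ is unbounded.
\end{ex}

\section{$\phi$-matchings}\label{sec:match}

We return to single arrivals. A \emph{bi-infinite trajectory} is a sequence $(w_t)_{t\in\Z}$ in $\W$ such that $w_{t+1}=w_t\odot(V_t,\Sigma_t)$ for all $t$. Suppose that it is empty at a set of times that is unbounded in both directions. Matching the items by $\phi$ between consecutive such times then gives a perfect matching of $\Z$. The following result extends the construction of \cite[Section 5]{MBM23} to all admissible policies.

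\begin{corollary}
Suppose that the input is iid and that (H1) holds, and let $\phi$ be admissible. Almost surely, there are exactly two bi-infinite trajectories such that $\liminf_{t\to-\infty}|w_t|<\infty$. One is empty only at even times and the other only at odd times, and each of them defines a perfect $\phi$-matching of $\Z$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:iid}, the following holds a.s.: for all $m\in\Z$ and $w\in\W_2$, we have $\Phi_{n,m}(w)=U\circ\theta^m$ for all sufficiently negative $n$.

Along a trajectory, the parity of $|w_t|+t$ is constant. Suppose that it is even and that the lower limit is finite. Then $w_{2n}$ takes some value $w\in\W_2$ for infinitely many $n<0$, and so $w_{2m}=U\circ\theta^m$ for all $m$. Conversely, this formula defines a trajectory. Since $\Pb(U=\emptyset)>0$, ergodicity shows that it is empty infinitely often in both directions. The odd case is identical, after grouping the arrivals by two in the other way.
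\end{proof}

\section{Perfect simulation}\label{sec:PW}

In this section the input is iid and $\mathcal S$ is finite. We make no claim about the efficiency of the two algorithms.

\subsection{Finite buffers}

In the model with capacity $2C$ of \cite[Section 6]{MBM23}, a pair of arrivals is discarded if the buffer is full and neither item can be matched. Theorem 3 therein gives a perfect sampler, on the assumption that a $2C$-strong erasing word exists. This assumption always holds.

\begin{corollary}
Let $\phi$ be admissible, $z$ reducing and $C\ge1$. Draw $\xi_{-1},\xi_{-2},\dots$ until the classes of $C\lambda$ consecutive pairs, in chronological order, spell $z^C$. Run the model with capacity $2C$ from $\emptyset$, from the end of this word until time $0$. This procedure terminates a.s., and its output has the stationary distribution of that model at even times.
\end{corollary}

\begin{proof}
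The word $z^C$ a.s.\ appears. It is paired, so none of its pairs is discarded, and by Corollary \ref{cor:erase} it empties every state of $\W_2(C)$. The output is therefore the value at time $0$ of any stationary version of the chain driven by the same input.
\end{proof}

\subsection{Infinite buffers}

Kendall \cite{Ken04} showed that, in principle, geometrically ergodic chains admit dominated coupling from the past. Domination is used in \cite{MM22} for matching models with reneging. For a stable sub-additive policy, Section \ref{subsec:sub} provides an explicit dominating chain, without reneging and without any bound on the buffer.

We keep the notation of that section. The mean $\E[\Delta_0]$ is a finite sum, so a suitable $\ell$ can be found by trying $\ell=1,2,\dots$. The input $b$ of a block ranges over a finite set. We write $P(b)$ for its probability and $g_b$ for the associated map. Let
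\[
M^*_k=\lim_{j\to\infty}g_{k-1}\circ\dots\circ g_{k-j}(0).
\]
This limit is non-decreasing, and it is a.s.\ finite because $\E[\Delta_0]<0$. Its law $\eta$ is the stationary law of a one-dimensional Lindley-type recursion with bounded jumps. The algorithm, which takes $\eta$ as given, is as follows.
\begin{enumerate}
\item Draw $x_0$ from $\eta$, and set $k=0$.
\item While $x_k\ne0$, draw $(x_{k-1},b_{k-1})$ equal to $(x,b)$ with probability $\eta(x)P(b)\ind\{g_b(x)=x_k\}/\eta(x_k)$, and then decrease $k$ by one.
\item Return the buffer obtained from $\emptyset$ after the inputs $b_k,\dots,b_{-1}$.
\end{enumerate}

\begin{corollary}
If $\phi$ is sub-additive and (H1) holds, this algorithm terminates a.s., and its output has the law of $U$.
\end{corollary}

\begin{proof}
The r.v.\ $M^*_k$ is a function of the blocks before block $k$, and $M^*_{k+1}=g_k(M^*_k)$. Steps 1 and 2 therefore generate the stationary chain $M^*$ and the blocks in reverse time. Since $U$ is the limit of the backwards scheme of $\emptyset$, Lemma \ref{lem:sub} gives $|U\circ\theta^{kT}|\le M^*_k$ for all $k$.

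A block spelling $z^\ell$ has $g_b(x)=(x-2\ell)^+$, so $\eta(0)>0$. By ergodicity, a.s.\ $M^*_k=0$ for some $k\le0$. For such a $k$ we have $U\circ\theta^{kT}=\emptyset$, and hence $U=\Phi_{kT,0}(\emptyset)$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:word}}\label{app}

Words that repeat a closed walk of odd length are used in \cite[Appendix B]{MBM23} for {\sc lcfm}. We use such words too, but must allow for arbitrary choices of partners. The word below first brings two items close to an odd cycle, and then forces a loss by going around that cycle.

\paragraph{Construction.}
Let $c_1\sim c_2\sim\dots\sim c_q\sim c_1$ be a shortest odd cycle of $G$, with indices taken modulo $q$. It has no chord, since a chord would create a shorter odd cycle. Let $d(v)$ be the distance from $v$ to this cycle, and $\V_r=\{v:d(v)\le r\}$. For $v\notin\V_0$, choose a neighbor $p(v)$ such that $d(p(v))=d(v)-1$. On the cycle, set $p(c_i)=c_{i+1}$.

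List the nodes outside $\V_0$ as $v_1,\dots,v_m$, in non-increasing order of $d$, and let $m'$ be the number of those with $d\ge4$. Let $e_i$ be the two-letter word $p(v_i)\,p(p(v_i))$.

For $r=0,1,2$, consider the following closed walk. It goes once around the cycle, and at each node of the cycle it makes a depth-first tour of the tree that $p$ attaches to this node inside $\V_r$. Let $\gamma_r$ be the word of the successive nodes of this walk, omitting the final return to $c_1$. The set of its letters is $\V_r$, and its length $2|\V_r|-q$ is odd. In particular $\gamma_0=c_1\cdots c_q$. Set
\[
z=(e_1\cdots e_m)\,(e_1\cdots e_{m'})\,\gamma_2^4\,\gamma_1^4\,\gamma_0^8 .
\]
Each of the five factors is paired, so $z$ is paired. Its length satisfies
\[
|z|\le4(|\V|-q)+8(2|\V|-q)+8q\le20|\V|.
\]

\paragraph{Three observations.}
Suppose, for a contradiction, that reading $z$ from some $w\in\W$ with $|w|\ge2$ leaves $|w|$ items, for some choice of partners. Then the size is $|w|$ after every pair, and exactly one letter of each pair is stored. We say that a pair has \emph{type 1} or \emph{type 2} according to whether its first or its second letter is stored. An item \emph{in} a set $A\subset\V$ means an item of the buffer whose class belongs to $A$.
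\begin{itemize}
\item[(O1)] If both letters of a pair belong to $A$, the number of items in $A$ does not decrease across this pair. Indeed, one item is added in $A$, and only one item is removed.
\item[(O2)] When a letter is stored, the buffer contains no item of an adjacent class.
\item[(O3)] Within a power of $\gamma_r$, a pair of type 2 is followed only by pairs of type 2. Indeed, its stored letter is adjacent to the next letter, which therefore is not stored.
\end{itemize}

\paragraph{Step 1: after the first two factors, there are at least two items in $\V_3$.}
Let $\mathcal K_i=\V\setminus\{v_1,\dots,v_i\}$. Both letters of $e_i$ are closer to the cycle than $v_i$, so they belong to $\mathcal K_i$. We claim that if there is an item in $\mathcal K_{i-1}$ before $e_i$ is read, then there is an item in $\mathcal K_i$ afterwards. If there was already an item in $\mathcal K_i$, this follows from (O1). Otherwise there was an item of class $v_i$. Then $p(v_i)$ is not stored, by (O2), and so $p(p(v_i))\in\mathcal K_i$ is stored. This proves the claim. By induction, after the first factor there is an item in $\mathcal K_m=\V_0$.

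The letters of the second factor are at distance at least $2$ from the cycle, so they do not affect the items in $\V_0$. If there are two such items, we are done. Otherwise there is an item outside $\V_0$. For $i\le m'$ the letters of $e_i$ belong to $\mathcal K_i\setminus\V_0$, so the same induction applies to these sets. After the second factor there is thus an item in $\mathcal K_{m'}\setminus\V_0=\V_3\setminus\V_0$, in addition to the item in $\V_0$.

\paragraph{Step 2: after $\gamma_2^4\gamma_1^4$, there are at least two items in $\V_1$.}
Let $r\in\{1,2\}$, and suppose that there are at least two items in $\V_{r+1}$ before $\gamma_r^4$ is read. By (O1), the same is true afterwards. It suffices to show that no item of a class $v$ with $d(v)=r+1$ remains.

Such an item would have been present throughout, because $v$ is not a letter of $\gamma_r$. By (O2), the letter $p(v)$ would then never be stored. Since $|\gamma_r|$ is odd, $p(v)$ occurs in $\gamma_r^2$ both as the first letter of a pair and as the second letter of a pair. So the first half of $\gamma_r^4$ contains a pair of type 2, and the second half contains a pair of type 1. This contradicts (O3). Applying this to $r=2$ and then to $r=1$ completes the step.

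\paragraph{Step 3: the last factor.}
Number the positions in $\gamma_0^8$ from $1$ to $8q$, so that the letter at position $t$ is $c_t$. By Step 2 and (O1), there are at least two items in $\V_1$ between any two pairs, and hence at least one at all times. By (O3), in at least one of the two halves of $\gamma_0^8$ all pairs have the same type. In that half, of length $4q$, stored and non-stored letters alternate. Let $a$ be the first position of that half whose letter is stored; it is the first or the second position of the half. Fix an item $x$ in $\V_1$ that is present just before position $a$.

Let $t\in\{a,a+2,\dots,a+2q-2\}$. The position $t+q-1$ has the same parity as $t$, and lies in the same half. So its letter, which is $c_{t-1}$, is stored. By (O2), the item of class $c_t$ stored at position $t$ has left before then. Since the cycle has no chord, the only letter adjacent to $c_t$ at positions $t+1,\dots,t+q-2$ is the one at position $t+1$. Hence the items arriving at positions $t$ and $t+1$ are matched together.

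It follows that $x$ stays in the buffer throughout positions $a,\dots,a+2q-1$. As $q$ is odd, the stored letters $c_a,c_{a+2},\dots,c_{a+2q-2}$ run through the whole cycle. Every node of $\V_1$ has a neighbor on the cycle, so one of these letters is adjacent to the class of $x$. This contradicts (O2). Therefore $z$ is reducing. \qed

\end{document}
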